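\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\SN}{\mathcal{S}_N}
\newcommand{\geo}{\mathrm{d}_{\mathbb{S}^1}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[2]{\smallskip\noindent\textit{Step} #1 (#2).}

\title[Difference quotients and rounding in the $N$-clock model]{Difference quotients and rounding \\ in the $d$-dimensional $N$-clock model}
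\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cicalese, Orlando, and Ruf computed two successive $\Gamma$-limits for the $N$-clock model on $\varepsilon\mathbb{Z}^d$: an interface energy as $\varepsilon\to0$, and then an anisotropic total variation of $\mathbb{S}^1$-valued maps as $N\to+\infty$. We give a short proof of both theorems from textbook properties of $BV$-functions. The lower bounds follow by writing the total variation as a supremum of difference quotients. The same formula shows that rounding the phase and sampling on a grid do not increase the energy on average, and this leads to the upper bounds. No integral representation, relaxation, or density theorem is needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the continuum limit of the $N$-clock model at zero temperature. In this model each site of a cubic lattice carries a planar unit spin with $N$ equally spaced admissible directions, and neighboring spins pay for being misaligned. Allowing all directions gives the $XY$ model, and it is natural to ask how much of its behavior survives the discretization of the circle. At positive temperature this question goes back at least to~\cite{FroSpe}.

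The variational theory is due to Cicalese, Orlando, and Ruf. In~\cite{COR1,COR2} they work in the plane and let $N$ diverge while the lattice spacing $\e$ vanishes. In~\cite{COR} they work in every dimension and take the two limits one after the other. Our aim is a simpler proof of the two main theorems of~\cite{COR}, in their full generality. We begin with the notation needed to state them.

Let $d\geq2$ and $N\geq2$, identify $\R^2$ with $\mathbb{C}$, write $\iota$ for the imaginary unit, and set
\begin{equation*}
\theta_N:=\frac{2\pi}{N}\,,\qquad \SN:=\{\exp(\iota k\theta_N): k\in\Z\}\,,\qquad c_N:=\frac{4\sin^2(\theta_N/2)}{\theta_N^2}\,.
\end{equation*}
A \emph{bond} in a bounded, open set $\Omega\subset\R^d$ is an unordered pair $\{i,j\}\subset\Z^d$ with $|i-j|=1$ and $\e i,\e j\in\Omega$. The energy of a spin field $u\colon\Omega\cap\e\Z^d\to\SN$ is
\begin{equation*}
E_\e^N(u):=\sum_{\text{bonds }\{i,j\}}\e^d\,|u(\e i)-u(\e j)|^2 .
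\end{equation*}
Both limits are expressed through the functional
\begin{equation}\label{eq:E}
E(u,A):=\int_A|\nabla u|_{2,1}\dd x+|\D^{(c)}u|_{2,1}(A)+\int_{A\cap J_u}\geo(u^-,u^+)|\nu_u|_1\dd\Hd
\end{equation}
on $BV(A;\Sone)$. Here $\geo$ is the geodesic distance, $|\cdot|_1$ is the $\ell^1$-norm, and $|B|_{2,1}:=\sum_{\ell=1}^d|Be_\ell|$ for $B\in\R^{2\times d}$. Only the jump term is present when $u\in BV(\Omega;\SN)$, and for such maps we put
\begin{equation*}
E_N(u):=c_N\int_{\Omega\cap J_u}\geo(u^-,u^+)|\nu_u|_1\dd\Hd=c_N\,E(u,\Omega)\,.
\end{equation*}
The functionals $E(\,\cdot\,,A)$ and $E_N$ equal $+\infty$ on all other maps.

\begin{theorem}[Limit as $\e\to0$, \cite{COR}]\label{thm:eps}
Fix $N\geq2$ and a bounded, open Lipschitz set $\Omega\subset\R^d$.
\begin{itemize}[leftmargin=2em]
\item[i)] (Compactness) Every sequence $u_\e\colon\Omega\cap\e\Z^d\to\SN$ with $\e\to0$ and $\frac{N}{2\pi\e}E^N_\e(u_\e)\leq C$ has a subsequence converging in $L^1(\Omega;\R^2)$ to an element of $BV(\Omega;\SN)$.
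\item[ii)] ($\,\Gamma$-liminf inequality) If $u_\e\colon\Omega\cap\e\Z^d\to\SN$ converge in $L^1(\Omega;\R^2)$ to $u\in BV(\Omega;\SN)$, then
\begin{equation*}
\liminf_{\e\to0}\frac{N}{2\pi\e}E^N_\e(u_\e)\geq E_N(u)\,.
\end{equation*}
\item[iii)] ($\,\Gamma$-limsup inequality) Every $u\in BV(\Omega;\SN)$ is the $L^1(\Omega;\R^2)$-limit of spin fields $u_\e\colon\Omega\cap\e\Z^d\to\SN$ with
\begin{equation*}
\limsup_{\e\to0}\frac{N}{2\pi\e}E^N_\e(u_\e)\leq E_N(u)\,.
\end{equation*}
\end{itemize}
\end{theorem}

In~\cite{COR} the lower bound rests on the semicontinuity of $E$, which is deduced from the relaxation theorem of~\cite{ACL}. The upper bound rests on the integral representation theorem and the cell formula of~\cite{BCR}, followed by a count of the bonds crossing a tilted hyperplane. We use instead one elementary identity, proved in Lemma~\ref{l:dq}:
\begin{equation}\label{eq:intro}
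E(u,A)=\sup_{h>0}\ \sum_{\ell=1}^d\frac1h\int_{\{x\,:\,[x,x+he_\ell]\subset A\}}\geo\big(u(x),u(x+he_\ell)\big)\dd x\,.
\end{equation}
Semicontinuity is immediate from it. Moreover, the sum on the right is the mean, over all translates of the grid $h\Z^d$, of the discrete geodesic variation of $u$ sampled on that grid. Some translate therefore gives a map that is constant on cubes and costs essentially no more than $u$. All its interfaces are parallel to the lattice, and the single formula~\eqref{eq:w} splits their jumps into rotations by~$\theta_N$.

We turn to the second limit.

\begin{theorem}[Limit as $N\to+\infty$, \cite{COR}]\label{thm:N}
Fix a bounded, open set $\Omega\subset\R^d$.
\begin{itemize}[leftmargin=2em]
\item[i)] (Compactness) Every sequence $u_N\colon\Omega\to\SN$ with $E_N(u_N)\leq C$ has a subsequence converging in $L^1(\Omega;\R^2)$ to an element of $BV(\Omega;\Sone)$.
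\item[ii)] ($\,\Gamma$-liminf inequality) If $u_N\colon\Omega\to\SN$ converge in $L^1(\Omega;\R^2)$ to $u\in BV(\Omega;\Sone)$, then
\begin{equation*}
\liminf_{N\to+\infty}E_N(u_N)\geq E(u,\Omega)\,.
\end{equation*}
\item[iii)] ($\,\Gamma$-limsup inequality) Every $u\in BV(\Omega;\Sone)$ is the $L^1(\Omega;\R^2)$-limit of maps $u_N\colon\Omega\to\SN$ with
\begin{equation*}
\limsup_{N\to+\infty}E_N(u_N)\leq E(u,\Omega)\,.
\end{equation*}
\end{itemize}
\end{theorem}

The proof of iii) in~\cite{COR} passes from $BV$ to $W^{1,1}$ by~\cite{ACL}, extends across the boundary, applies Bethuel's density theorem~\cite{Bet}, discretizes away from a singular set of codimension two, and finally rounds the phase. We round $u$ itself. By~\eqref{eq:intro}, a suitable rounding threshold does not increase $E$ at all. As a by-product the recovery sequence converges uniformly, and the Lipschitz regularity of $\Omega$ assumed in~\cite{COR} is not needed for Theorem~\ref{thm:N}.

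The tools we use have a history. Difference-quotient energies for metric targets go back to Korevaar and Schoen~\cite{KorSch}, and~\eqref{eq:intro} is a directional form of a formula of Ignat and Lamy~\cite{IgnLam}; see also~\cite{Pol} for related limits. We claim no novelty for the identity, but we prove it in full. The comparison of the step sizes $h$ and $h/n$ and the averaging over translated grids come from the work of Gobbino~\cite{Gob} and Chambolle~\cite{Cha} on the Mumford--Shah functional. Our rounding is an instance of randomized rounding~\cite{RagTho}. Averaging over the position of a cut in $\Sone$ is the device by which D\'avila and Ignat~\cite{DavIgn} construct $BV$ liftings, and it is combined with difference quotients in~\cite{Mer} and~\cite[Section~3]{IgnLam}; Proposition~\ref{p:upperN} follows that pattern. Finally, the inequality of Lemma~\ref{l:sin} and the transition by minimal rotations are from~\cite{COR}, and geodesic transitions on a coarse planar grid appear in~\cite{COR1}. Our contribution is to assemble these ideas into a direct proof which dispenses with~\cite{ACL,Bet,BCR}.

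\section{Notation and preliminary results}

Throughout, $\Omega$ and $A$ are bounded, open sets, and measurable maps are represented by Borel maps. A spin field $u$ is identified with the function equal to $u(\e i)$ on $\e i+[-\frac\e2,\frac\e2)^d$. On cubes whose center is not in $\Omega$ we give it the value $1$. This choice has no effect on $L^1(\Omega;\R^2)$-limits, because such cubes cover a part of $\Omega$ of vanishing measure. We write $t_+:=\max\{t,0\}$.

For $a,b\in\Sone$ we have $|a-b|=2\sin(\frac12\geo(a,b))$. Hence
\begin{equation}\label{eq:rho}
\geo(a,b)=\rho(a,b)\,|a-b|\,,
\end{equation}
where $\rho\colon\Sone\times\Sone\to[1,\frac\pi2]$ is continuous and $\rho(a,a)=1$.

\subsection{BV-functions}
We use the standard decomposition of $\D u$ into the part with density $\nabla u$, the Cantor part $\D^{(c)}u$, and the jump part. The last is carried by $J_u$, with normal $\nu_u$ and traces $u^\pm$. The first two parts vanish if $u$ takes finitely many values. For $u\in BV(A;\Sone)$, formula~\eqref{eq:E} defines a measure $E(u,\cdot\,)$ on $A$, and by~\eqref{eq:rho}
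\begin{equation}\label{eq:comparable}
|\D u|\leq E(u,\cdot\,)\leq\tfrac\pi2\sqrt d\,|\D u|\,.
\end{equation}
We take the following facts from Chapter~3 of~\cite{AFP}.
\begin{itemize}[leftmargin=3em]
\item[(B1)] If $\limsup_n\|u_n\|_{BV(A)}<+\infty$ for every open $A\subset\subset\Omega$, then a subsequence of $u_n$ converges in $L^1_{\rm loc}(\Omega)$ (Theorem~3.23).
\item[(B2)] If $u\in BV(A;\R^m)$ and $f$ is Lipschitz on $\R^m$, then $f\circ u$ is in $BV$ and $|\D(f\circ u)|\leq\mathrm{Lip}(f)|\D u|$ (see the proof of Theorem~3.96).
\item[(B3)] If $\Omega$ is Lipschitz, every $\varphi\in BV(\Omega)$ has an extension $\varphi\in BV(\R^d)$ with $|\D\varphi|(\partial\Omega)=0$ (Definition~3.20 and Proposition~3.21). Moreover, $\|\varphi(\cdot+\xi)-\varphi\|_{L^1(\R^d)}\leq|\xi|\,|\D\varphi|(\R^d)$ for all $\xi\in\R^d$ (Remark~3.25).
\item[(B4)] A $BV$-function $u$ on $A\subset\R$ has a right-continuous representative with left limits, and $u(t+h)-u(t)=\D u((t,t+h])$ whenever $[t,t+h]\subset A$ (Theorem~3.28).
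\item[(B5)] Let $u\in BV(A;\R^2)$. For $z\in e_\ell^\perp$ put $A^\ell_z:=\{t:z+te_\ell\in A\}$ and $u^\ell_z(t):=u(z+te_\ell)$. Then $u_z^\ell\in BV(A^\ell_z;\R^2)$ for a.e.\ $z$, and for every symmetric Borel function $g\geq0$
\begin{align*}
\int_A|\nabla u\,e_\ell|\dd x+|\D^{(c)}u\,e_\ell|(A)&=\int_{e_\ell^\perp}|\D u^\ell_z|\big(A^\ell_z\setminus J_{u^\ell_z}\big)\dd z\,,\\
\int_{A\cap J_u}g(u^-,u^+)|\nu_u\cdot e_\ell|\dd\Hd&=\int_{e_\ell^\perp}\sum_{t\in J_{u^\ell_z}}g\big(u^\ell_z(t-),u^\ell_z(t+)\big)\dd z
\end{align*}
(Theorems~3.103, 3.107, and~3.108).
\end{itemize}

\subsection{The energy as a supremum of difference quotients}
For $h>0$ and a measurable map $u\colon A\to\Sone$ we set
\begin{equation*}
F_h(u,A):=\sum_{\ell=1}^d\frac1h\int_{A_{h,\ell}}\geo\big(u(x),u(x+he_\ell)\big)\dd x\,,\qquad A_{h,\ell}:=\{x:[x,x+he_\ell]\subset A\}\,.
\end{equation*}
The symbols $E$ and $F_h$ are used in dimension one as well.

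\begin{lemma}\label{l:dq}
For every measurable $u\colon A\to\Sone$ we have
\begin{equation*}
E(u,A)=\lim_{h\to0}F_h(u,A)=\sup_{h>0}F_h(u,A)\,.
\end{equation*}
\end{lemma}

\begin{proof}
Cutting $[x,x+he_\ell]$ into $n$ equal pieces and using the triangle inequality gives $F_h\leq F_{h/n}$. So the limit, whenever it exists, is the supremum. Since difference quotients converge to derivatives in the sense of distributions, we also have
\begin{equation}\label{eq:distr}
|\D u\,e_\ell|(A)\leq\liminf_{h\to0}\frac1h\int_{A_{h,\ell}}|u(x+he_\ell)-u(x)|\dd x\,,
\end{equation}
where the left side is $+\infty$ if $\D u\,e_\ell$ is not a finite measure. Thus $F_h(u,A)\to+\infty$ if $u\notin BV(A;\Sone)$. From now on let $u\in BV(A;\Sone)$.

\step{1}{Dimension one}
Take the representative in (B4), and write $\mu:=|\D u|$ and $A_h:=A_{h,1}$. By (B4) and Fubini's theorem,
\begin{equation*}
|u(t+h)-u(t)|\leq\mu((t,t+h])\quad\text{for }t\in A_h\,,\qquad\frac1h\int_{A_h}\mu((t,t+h])\dd t\leq\mu(A)\,.
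\end{equation*}
In view of~\eqref{eq:distr}, the two sides of the first inequality differ by $o(h)$ in $L^1(A_h)$. As $\rho$ is bounded, \eqref{eq:rho} and Fubini's theorem yield
\begin{align*}
F_h(u,A)&=\frac1h\int_{A_h}\rho\big(u(t),u(t+h)\big)\,\mu((t,t+h])\dd t+o(1)\\
&=\int_A\bigg[\frac1h\int_{A_h\cap[\tau-h,\tau)}\rho\big(u(t),u(t+h)\big)\dd t\bigg]\dd\mu(\tau)+o(1)\,.
\end{align*}
For fixed $\tau\in A$ and small $h$ we have $[\tau-h,\tau)\subset A_h$, and $t<\tau\leq t+h$ on this interval. Hence the bracket, which is at most $\frac\pi2$, tends to $\rho(u(\tau-),u(\tau+))$. This limit is $1$ outside $J_u$, and $\mu(\{\tau\})=|u(\tau+)-u(\tau-)|$. By dominated convergence,
\begin{equation*}
\lim_{h\to0}F_h(u,A)=\mu(A\setminus J_u)+\sum_{\tau\in J_u}\geo\big(u(\tau-),u(\tau+)\big)=E(u,A)\,.
\end{equation*}

\step{2}{Any dimension}
Fubini's theorem and (B5) give, respectively,
\begin{equation*}
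F_h(u,A)=\sum_{\ell=1}^d\int_{e_\ell^\perp}F_h(u^\ell_z,A^\ell_z)\dd z\,,\qquad E(u,A)=\sum_{\ell=1}^d\int_{e_\ell^\perp}E(u^\ell_z,A^\ell_z)\dd z\,.
\end{equation*}
By the one-dimensional case, $F_h(u^\ell_z,A^\ell_z)$ is bounded by $E(u^\ell_z,A^\ell_z)$ and converges to it. Dominated convergence applies once more.
\end{proof}

The compactness statements and the lower bounds of both theorems will come from the following consequence.

\begin{corollary}\label{c:lsc}
Let $L<+\infty$ and let $u_n\colon\Omega\to\Sone$ be measurable maps with $\limsup_nE(u_n,A)\leq L$ for every open $A\subset\subset\Omega$. Then a subsequence converges in $L^1(\Omega;\R^2)$ to a map $u\in BV(\Omega;\Sone)$ with $E(u,\Omega)\leq L$.
\end{corollary}

\begin{proof}
By~\eqref{eq:comparable} and (B1) a subsequence converges in $L^1_{\rm loc}$, and hence in $L^1(\Omega;\R^2)$ because $|u_n|=1$. Its limit $u$ is $\Sone$-valued. Each $F_h(\,\cdot\,,A)$ is $L^1$-continuous on $\Sone$-valued maps, so Lemma~\ref{l:dq} gives first $F_h(u,A)\leq L$ for all $h$, and then $E(u,A)\leq L$. Now let $A$ increase to $\Omega$ and use~\eqref{eq:comparable}.
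\end{proof}

\subsection{Rounding the phase}
Fix $N$ and write $\theta:=\theta_N$. For $s\in[0,1)$ we define $P_s\colon\Sone\to\SN$ by
\begin{equation*}
P_s\big(\exp(\iota\alpha)\big):=\exp\big(\iota\theta\lfloor\alpha/\theta+s\rfloor\big)\,,\qquad\alpha\in\R\,.
\end{equation*}
This is well defined because $2\pi/\theta$ is an integer. The map $P_s$ fixes every point of $\SN$, and $|P_s(a)-a|\leq\theta$ for all $a\in\Sone$. Although it is discontinuous, it does not increase distances on average.

\begin{lemma}\label{l:round}
For all $a,b\in\Sone$ we have $\int_0^1\geo\big(P_s(a),P_s(b)\big)\dd s\leq\geo(a,b)$.
\end{lemma}

\begin{proof}
Up to exchanging the points, $a=\exp(\iota\alpha)$ and $b=\exp(\iota\beta)$ with $\beta-\alpha=\geo(a,b)$. Then
\begin{equation*}
\geo\big(P_s(a),P_s(b)\big)\leq\theta\big(\lfloor\beta/\theta+s\rfloor-\lfloor\alpha/\theta+s\rfloor\big)\,.
\end{equation*}
The right side has integral $\beta-\alpha$, since $\int_0^1\lfloor t+s\rfloor\dd s=t$ for every $t\in\R$.
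\end{proof}

\section{Vanishing lattice spacing for fixed $N$}

This section contains the proof of Theorem~\ref{thm:eps}. We keep the notation $\theta=\theta_N$, so that $\frac{N}{2\pi\e}=\frac1{\theta\e}$. The first observation is that a large rotation costs at least as much as the minimal rotations composing it.

\begin{lemma}\label{l:sin}
For all $a,b\in\SN$ we have $|a-b|^2\geq c_N\,\theta\,\geo(a,b)$.
\end{lemma}

\begin{proof}
The identity $\sin^2(\alpha+\beta)=\sin^2\alpha+\sin^2\beta+2\sin\alpha\sin\beta\cos(\alpha+\beta)$ shows that $\sin^2$ is superadditive on $[0,\frac\pi2]$. Since $\geo(a,b)=k\theta\leq\pi$ for an integer $k\geq0$, we get $|a-b|^2=4\sin^2(k\theta/2)\geq4k\sin^2(\theta/2)=c_Nk\theta^2$.
\end{proof}

\begin{proposition}[Lower bound and compactness]\label{p:lowereps}
Statements \textup{i)} and \textup{ii)} of Theorem~\ref{thm:eps} hold.
\end{proposition}

\begin{proof}
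Let $A\subset\subset\Omega$ be open. For small $\e$, the jumps of $u_\e$ in $A$ lie on the faces dual to bonds in $\Omega$. Each such face has area $\e^{d-1}$ and a coordinate vector as its normal. By Lemma~\ref{l:sin},
\begin{equation*}
\frac{1}{\theta\e}E^N_\e(u_\e)\geq c_N\sum_{\text{bonds }\{i,j\}}\e^{d-1}\geo\big(u_\e(\e i),u_\e(\e j)\big)\geq c_N\,E(u_\e,A)\,.
\end{equation*}
As $\SN$ is closed, Corollary~\ref{c:lsc} gives i). For ii) we may assume that the lower limit is finite, and we apply the corollary along a subsequence attaining it.
\end{proof}

\begin{proposition}[Upper bound]\label{p:uppereps}
Statement \textup{iii)} of Theorem~\ref{thm:eps} holds.
\end{proposition}

\begin{proof}
Let $u\in BV(\Omega;\SN)$. The constants $C$ below may depend on $d$, $N$, $\Omega$, and $u$, but not on~$\e$.

\step{1}{Extension}
Choose a Lipschitz function $f\colon\R^2\to\R$ with $\exp(\iota f(a))=a$ for the finitely many $a\in\SN$. By (B2), $\varphi:=f\circ u\in BV(\Omega)$. Extend $\varphi$ as in (B3), and extend $u$ by $u:=\exp(\iota\varphi)\colon\R^d\to\Sone$. With $\Omega_r:=\{x:\dist(x,\Omega)<r\}$, we deduce from~\eqref{eq:comparable} and (B2) that
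\begin{equation}\label{eq:ext}
E(u,\Omega_r)\leq E(u,\Omega)+C|\D\varphi|(\Omega_r\setminus\Omega)\longrightarrow E(u,\Omega)\qquad\text{as }r\to0\,.
\end{equation}

\step{2}{Sampling on a coarse grid}
Let $M:=\lceil\e^{-2/3}\rceil$ and $\lambda:=M\e$, so that $\lambda\to0$ and $\e/\lambda^2\to0$. We take $\e$ so small that $M>N$ and $\lambda\leq 1$. Put
\begin{equation*}
Q_z:=\lambda z+[0,\lambda)^d,\qquad\mathcal Z:=\{z\in\Z^d:Q_z\cap\Omega\neq\emptyset\}\,,
\end{equation*}
and note that $\#\mathcal Z\leq C\lambda^{-d}$. The variation of a map $v\colon\Z^d\to\SN$ and its distance from $u$ are measured by
\begin{equation*}
G(v):=\sum_{z\in\mathcal Z}\sum_{\ell=1}^d\lambda^{d-1}\geo\big(v(z-e_\ell),v(z)\big)\,,\qquad R(v):=\sum_{z\in\mathcal Z}\int_{Q_z\cap\Omega}|v(z)-u(x)|\dd x\,.
\end{equation*}
We average both quantities over the maps
\begin{equation*}
v_{y,s}(z):=P_s\big(u(\lambda z+\lambda y)\big)\,,\qquad(y,s)\in[0,1)^d\times[0,1)\,.
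\end{equation*}
For $z\in\mathcal Z$ and $x\in Q_z$, the segment $[x-\lambda e_\ell,x]$ lies in $\Omega_{3d\lambda}$. Therefore Lemmas~\ref{l:round} and~\ref{l:dq} give
\begin{equation*}
\iint G(v_{y,s})\dd s\dd y\leq\sum_{z\in\mathcal Z}\sum_{\ell=1}^d\frac1\lambda\int_{Q_z}\geo\big(u(x-\lambda e_\ell),u(x)\big)\dd x\leq F_\lambda(u,\Omega_{3d\lambda})\leq E(u,\Omega_{3d\lambda})\,.
\end{equation*}
Since $u=P_s\circ u$ a.e.\ in $\Omega$, Lemma~\ref{l:round} and (B3) give
\begin{align*}
\iint R(v_{y,s})\dd s\dd y&\leq\sum_{z\in\mathcal Z}\frac1{\lambda^d}\int_{Q_z}\int_{Q_z}|\varphi(x')-\varphi(x)|\dd x'\dd x\\
&\leq\frac1{\lambda^d}\int_{(-\lambda,\lambda)^d}\|\varphi(\cdot+\xi)-\varphi\|_{L^1(\R^d)}\dd\xi\leq C\lambda\,.
\end{align*}
Hence, for each $\e$, one of the maps $v=v_{y,s}$ satisfies $G(v)+\lambda^{-1/2}R(v)\leq E(u,\Omega_{3d\lambda})+C\lambda^{1/2}$. For this choice, \eqref{eq:ext} implies
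\begin{equation}\label{eq:v}
\limsup_{\e\to0}G(v)\leq E(u,\Omega)\,,\qquad\lim_{\e\to0}R(v)=0\,.
\end{equation}

\step{3}{Splitting the jumps}
For each $z\in\Z^d$ and each $\ell$, choose an integer $k_\ell(z)\in[0,N/2]$ and a rotation $\omega_\ell(z)\in\{\exp(\pm\iota\theta)\}$ such that
\begin{equation*}
v(z-e_\ell)=v(z)\,\omega_\ell(z)^{k_\ell(z)},\qquad k_\ell(z)\,\theta=\geo\big(v(z-e_\ell),v(z)\big)\,.
\end{equation*}
Write each $i\in\Z^d$ as $i=Mz+m$ with $z\in\Z^d$ and $m\in\{0,\dots,M-1\}^d$, so that $\e i\in Q_z$. We define $u_\e(\e i):=w(i)$ for $\e i\in\Omega$, where
\begin{equation}\label{eq:w}
w(Mz+m):=v(z)\prod_{\ell=1}^d\omega_\ell(z)^{(k_\ell(z)-m_\ell)_+}\in\SN\,.
\end{equation}
In particular,
\begin{equation}\label{eq:core}
w(Mz+m)=v(z)\qquad\text{if }m_\ell\geq N\text{ for all }\ell\,.
\end{equation}
Fix $z$ and $\ell$, and consider the cost $|w(i)-w(i-e_\ell)|^2$ at $i=Mz+m$. There are four cases.
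\begin{itemize}[leftmargin=2em]
\item If $1\leq m_\ell\leq k_\ell(z)$, then $w(i-e_\ell)=w(i)\,\omega_\ell(z)$ and the cost is $c_N\theta^2$. This happens for $k_\ell(z)M^{d-1}$ values of $m$.
\item If $m_\ell>k_\ell(z)$, then $w(i-e_\ell)=w(i)$ and the cost is $0$.
\item If $m_\ell=0$ and $m_j\geq N$ for all $j\neq\ell$, the cost is again $0$. Indeed, $w(i)=v(z-e_\ell)$ by~\eqref{eq:w}, and $w(i-e_\ell)=v(z-e_\ell)$ by~\eqref{eq:core}, since $M-1\geq N$.
\item At most $dNM^{d-2}$ values of $m$ remain, and each costs at most $4$.
\end{itemize}
Every bond in $\Omega$ has the form $\{i-e_\ell,i\}$ with $i=Mz+m$ and $z\in\mathcal Z$. Summing, we find
\begin{equation*}
\frac1{\theta\e}E^N_\e(u_\e)\leq\frac{\e^{d-1}}{\theta}\sum_{z\in\mathcal Z}\sum_{\ell=1}^d\Big(c_N\theta^2k_\ell(z)M^{d-1}+4dNM^{d-2}\Big)\leq c_N\,G(v)+C\frac{\e}{\lambda^2}\,.
\end{equation*}
By~\eqref{eq:v}, the upper limit of the right side is at most $c_NE(u,\Omega)=E_N(u)$.

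Finally, \eqref{eq:core} shows that $u_\e(x)=v(z)$ for every $x\in Q_z\cap\Omega$ with $\dist(x,\partial Q_z)>N\e$ and $\dist(x,\partial\Omega)>\sqrt d\,\e$. Consequently,
\begin{equation*}
\|u_\e-u\|_{L^1(\Omega)}\leq R(v)+C\frac\e\lambda+2\big|\{x\in\Omega:\dist(x,\partial\Omega)\leq\sqrt d\,\e\}\big|\longrightarrow0\,.\qedhere
\end{equation*}
\end{proof}

\section{The interface energies for large $N$}

It remains to prove Theorem~\ref{thm:N}. Recall that $E_N=c_NE(\,\cdot\,,\Omega)$ on $\SN$-valued maps, and observe that $c_N\leq1$ and $c_N\to1$.

\begin{proposition}[Lower bound and compactness]\label{p:lowerN}
Statements \textup{i)} and \textup{ii)} of Theorem~\ref{thm:N} hold.
\end{proposition}

\begin{proof}
We may assume that $L:=\liminf_NE_N(u_N)$ is finite. Along a subsequence, $E(u_N,\Omega)=E_N(u_N)/c_N\to L$. Both claims follow from Corollary~\ref{c:lsc}.
\end{proof}

Statement iii) is contained in the following estimate, which holds for each $N$ separately.

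\begin{proposition}[Upper bound]\label{p:upperN}
For every $u\in BV(\Omega;\Sone)$ and every $N\geq2$ there is $u_N\in BV(\Omega;\SN)$ with
\begin{equation*}
\|u_N-u\|_{L^\infty(\Omega)}\leq\theta_N\qquad\text{and}\qquad E_N(u_N)\leq c_N\,E(u,\Omega)\,.
\end{equation*}
\end{proposition}

\begin{proof}
Fubini's theorem and Lemma~\ref{l:round} give $\int_0^1F_h(P_s\circ u,\Omega)\dd s\leq F_h(u,\Omega)$ for every $h>0$. Take $h=1/n$ and let $n\to+\infty$. By Lemma~\ref{l:dq} and Fatou's lemma,
\begin{equation*}
\int_0^1E(P_s\circ u,\Omega)\dd s\leq E(u,\Omega)\,.
\end{equation*}
Thus $E(P_s\circ u,\Omega)\leq E(u,\Omega)<+\infty$ for some $s\in[0,1)$. The map $u_N:=P_s\circ u$ then belongs to $BV(\Omega;\SN)$ and satisfies both estimates.
\end{proof}

\end{document}
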